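# Exact A-type insulating ground states in a model of Nd$_{1-x}$Sr$_x$MnO$_3$ under pressure

Claude

*Autonomous unpublished manuscript*

## Abstract

The two-orbital double-exchange model with Jahn-Teller distortions, on-site repulsion and a pressure-induced crystal field is studied at strong electron-lattice coupling. No unit cell, spin collinearity or mean-field decoupling is assumed. In an explicit range of crystal field and superexchange, the ground state is proved to be an A-type antiferromagnetic insulator throughout $0\le x\le 1/2$, which includes $x=0.45$ and $0.5$. At $x=1/2$, the boundaries of this phase are obtained in closed form and shown to be asymptotically exact. Compression of the c-axis stabilizes it against both the ferromagnetic and the CE-type states.

## I. Introduction

Three magnetic states compete in Nd$_{1-x}$Sr$_x$MnO$_3$ near half doping. At ambient pressure the $x=0.45$ compound is a ferromagnetic metal, $x=0.5$ is a charge-ordered CE-type insulator, and $x=0.55$ is an A-type antiferromagnet [1,2].

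Cui *et al.* [2] found that pressures up to about 6 GPa give the first two compounds similar insulating resistivities and increase their c-axis distortion. They surmised that both become A-type. Yu *et al.* [3] made a similar conjecture for $x=0.5$. Later neutron work found antiferromagnetism growing under pressure at $x=0.47$ [4], and the replacement of CE-type by A-type order in La$_{0.5}$(Ca,Sr)$_{0.5}$MnO$_3$ [5].

Calculations support this picture within restricted families of states. Strain-induced A-type order appears in density-functional comparisons [6,7] and in a comparison of four spin patterns on a $4\times4\times4$ cluster [8]. A-type states also occur in Monte Carlo studies of small clusters [9].

The closest work is that of Cépas *et al.* [10]. They optimized eight-site cells at $x=1/2$, without crystal field or repulsion, and found a charge-ordered A-type insulator. They also derived its strong-coupling boundaries from second-order "virtual double exchange" [11]. Such comparisons cannot exclude longer periods, inhomogeneous states, or the canting that added carriers may cause [12].

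Here we minimize over all spin directions and lattice distortions, keeping every order in the hopping. To our knowledge this is the first proof of the proposed common ground state in a microscopic model. Away from $x=1/2$, the spin structure is obtained without having to find the charge pattern.

## II. Model and Methods

The lattice is periodic and cubic, with $N=L^3$ sites, $L$ a multiple of 4, and $z$ along the c-axis. The core spins $\mathbf S_i$ are classical unit vectors and the Hund coupling is infinite. The overlap $u_{ij}$ of their spinors obeys $|u_{ij}|^2=(1+\mathbf S_i\cdot\mathbf S_j)/2$.

In the orbital basis $(x^2-y^2,\,3z^2-r^2)$, let $e_{x,y}=(\pm\sqrt3/2,-1/2)$ and $e_z=(0,1)$. Let $P_\alpha$ project on $e_\alpha$, and put $c_{i\alpha}=e_\alpha\cdot c_i$. The Hamiltonian is

$$H=-t\sum_{i,\alpha}\big(u_{i,i+\alpha}c^\dagger_{i\alpha}c_{i+\alpha,\alpha}+{\rm h.c.}\big)+2J\sum_b|u_b|^2+\sum_i\big[h_i+c_i^\dagger(V_i-\mu)c_i\big],\tag{1}$$

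$$h_i=|X_i|^2-2\sqrt{E_B}\,Q_{1i}\hat n_i-2\sqrt{E_J}\,(Q_{2i}\tau_i^x+Q_{3i}\tau_i^z)+U\hat n_{i1}\hat n_{i2}+E_p\hat n_i,$$

$$V_i=\Delta P_z+(-1)^{i_x+i_y}\,\delta\,(P_x-P_y).$$

Here $b$ runs over bonds, $J>0$ is the superexchange, and $\tau^{x,z}$ are the orbital Pauli operators. The distortion $X_i=(Q_{1i},Q_{2i},Q_{3i})$ is classical. The term with $E_p=E_J+E_B$ only shifts the chemical potential $\mu$. Pressure is represented by $\Delta\ge0$ for the c-axis compression and $\delta\ge0$ for the staggered ab-plane distortion.

We assume $E_J>0$ and $U\ge4E_B\ge0$, which includes the pure Jahn-Teller model with any repulsion. Define

$$\kappa=\frac{t^2}{2E_p},\qquad \kappa'=\frac{t^2}{U+4E_J}\le\frac\kappa2 .$$

*Strong coupling* means $0<t<t_0$, with $E_J,E_B,U$ and the ratios of $J,\Delta,\delta$ to $\kappa$ held fixed. We only use $\mu=O(\kappa)$. The threshold $t_0$ and the positive constants $C$ (large) and $\eta$ (small) may depend on the fixed quantities, but not on $t$ or $L$.

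A ground state minimizes $H$ over $X$, $S$ and the electronic states with a given electron number $N_e$. Let $E(X,S)$ be the lowest eigenvalue over all electron numbers, and let $F(S)=\min_XE(X,S)$.

With $\mathbf s_i=(-1)^{i_z}\mathbf S_i$, departure from A-type order is measured by

$$D=\sum_bd_b,\qquad d_{ij}=\tfrac14|\mathbf s_i-\mathbf s_j|^2 .$$

Thus $d_b=1-|u_b|^2$ in the planes and $d_b=|u_b|^2$ between them. We write $S=A$ when $D=0$. The layers then decouple exactly.

The first lemma is known in essence. Its proof follows the Kirkwood-Thomas method [13] and is included to cover inhomogeneous fermion systems.

**Lemma 1.** *Let $H_0$ be a sum of number-conserving site terms, each with a unique ground state of zero energy and a gap of at least $E_J$. Let $T=\sum T_b$ be a sum of number-conserving site and bond terms, possibly non-Hermitian, with $\|T_b\|\le\eta E_J$. Then $H_0+T$ has a simple eigenvalue that is analytic in the $T_b$, vanishes at $T=0$, and is bounded by $C$ times the number of sites. For Hermitian $T$ it is the lowest eigenvalue, with a gap of at least $E_J/2$.*

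*Proof.* Let $\Omega$ be the product ground state. Let $a_Y$ raise each site of a set $Y$ from its ground state to a specified excited level, so that $[H_0,a_Y]=E_Ya_Y$ with $E_Y\ge E_J|Y|$. Products of overlapping $a_Y$ vanish, so those of even fermion parity commute with all the others. Use the $\ell^1$ norm in the basis $a_Y\Omega$, and let $v$ bound the corresponding norms of the $T_b$.

Put $Z=\sum z_Ya_Y$ over nonempty $Y$ of even parity, with $\|z\|=\max_i\sum_{Y\ni i}|Y||z_Y|$. Then $e^Z\Omega$ is an eigenvector if

$$z_Y=-E_Y^{-1}\sum_b\langle a_Y\Omega|e^{-Z}T_be^Z\Omega\rangle .$$

Only factors $a_{Y'}$ that meet $b$ contribute. A site $i$ can be excited only if it lies in $b$ or in one of these factors, and each $Y'$ meets at most $7|Y'|$ terms. The right side therefore has norm at most $7(v/E_J)e^{4\|z\|}(1+2\|z\|)$.

For small $v$, this analytic map sends the unit ball into the ball of radius $1/4$. By Cauchy's estimate it is a contraction on the ball of radius $1/2$. Its fixed point is analytic and gives the eigenvalue $\sum_b\langle\Omega|e^{-Z}T_be^Z\Omega\rangle$, each term of which is bounded by $e^2v$.

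Subtract this eigenvalue from $e^{-Z}(H_0+T)e^Z$. The result annihilates $\Omega$ and sends $a_Y\Omega$ to

$$E_Ya_Y\Omega+\sum_{b\cap Y\ne\emptyset}[e^{-Z}T_be^Z,a_Y]\Omega .$$

The sum has norm at most $14e^2v|Y|\le E_J|Y|/2$. Gershgorin's theorem gives simplicity and the gap. ∎

Call $X$ *admissible* if each site has one of the following forms, with $|\rho_i|\le1$:

- Empty ($n_i=0$): $X_i=t\rho_i$.
- Occupied ($n_i=1$): $Q_{1i}=\sqrt{E_B}+t\rho_{i1}$ and $(Q_{3i},Q_{2i})=(\sqrt{E_J}+t\rho_{i2})(\cos\theta_i,\sin\theta_i)$.

An occupied site traps the orbital $\phi=(\cos\frac\theta2,\sin\frac\theta2)$. Its weights $p^\alpha=\langle\phi|P_\alpha|\phi\rangle$ are $p^z=\sin^2\frac\theta2$ and $p^{x,y}=\cos^2(\frac\theta2\pm\frac\pi6)$. For any numbers $v_\alpha$,

$$\sum_\alpha v_\alpha p^\alpha=\tfrac12\sum_\alpha v_\alpha-\tfrac12\Big[\Big(v_z-\frac{v_x+v_y}2\Big)\cos\theta+\frac{\sqrt3}2(v_x-v_y)\sin\theta\Big].\tag{2}$$

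For a bond along $\alpha$, define

$$k_{ij}=\begin{cases}0&\text{both sites empty},\\ \kappa p_i^\alpha&\text{only } i \text{ occupied},\\ \kappa'(p_i^\alpha+p_j^\alpha-2p_i^\alpha p_j^\alpha)&\text{both occupied}.\end{cases}$$

The second-order energy, which has the virtual double-exchange form of Refs. [10,11], is

$$W=\sum_i\big[t^2|\rho_i|^2+n_i(\langle\phi_i|V_i|\phi_i\rangle-\mu)\big]+\sum_b(2J-k_b)|u_b|^2.\tag{3}$$

**Lemma 2.** *At strong coupling the following hold.*

*(a) For every $S$, each minimizer of $E(\cdot,S)$ is admissible.*

*(b) For admissible $X$, the electronic ground state has $\sum n_i$ electrons and a gap of at least $E_J/2$. Its energy is*

$$E=W+\Phi,\qquad \Phi=\sum_Mf_M\,{\rm Re}\,u^M .$$

*Here $M$ is a single site or a closed walk of $|M|$ steps, and $u^M$ is the product of the $u_{ij}$ along it. The function $f_M$ depends only on the distortions on $M$. It and its first two derivatives in $(\theta,\rho)$ are bounded by $(Ct)^{\max(3,|M|)}$.*

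*(c) An admissible change of one $X_i$ changes $\Phi$ by $O(t^3)$. Also $|\Phi(X,S)-\Phi(X,A)|\le Ct^3D$.*

*Proof.* With $Q=(Q_2^2+Q_3^2)^{1/2}$, the lowest levels of $h_i$ with zero, one and two electrons are

$$|X|^2,\qquad (Q-\sqrt{E_J})^2+(Q_1-\sqrt{E_B})^2,\qquad Q^2+(Q_1-2\sqrt{E_B})^2+U+2E_J-2E_B .$$

Their minimum vanishes only at the origin and on one circle. On this zero set, $h_i$ has a gap of at least $E_J$. All other electronic terms involving site $i$ have norm $O(t)$. Comparison with $X_i=0$ therefore puts every minimizing $X_i$ within $O(\sqrt t)$ of the zero set.

Lemma 1 applies in a complex neighborhood of the zero set, of radius independent of $t$ and $L$. Treat the directed hopping amplitudes as independent variables and expand in them. By additivity of the energy, only connected monomials occur. By invariance under local phase rotations, each site is entered as often as it is left. Each monomial is thus a closed walk $M$.

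Its coefficient is real and can be computed in the subsystem formed by $M$ alone. Cauchy's estimate in that subsystem bounds the coefficient and its first three derivatives by $C^{|M|}$. At most $6^{|M|}$ such monomials of a given degree contain a given site.

Hence $E$ is the sum of the squared distances from the zero set, plus terms whose gradient at each site is $O(t^2)$. At a minimizer each distance is then $O(t^2)$, which proves (a).

A hop to an empty neighbor has squared amplitude $t^2|u|^2p_i^\alpha$ and costs $2E_p$. A hop to an occupied neighbor has squared amplitude $t^2|u|^2p_i^\alpha(1-p_j^\alpha)$ and costs $U+4E_J$. These hops and first-order perturbation in $V_i$ give Eq. (3). The corrections to these terms are $O(t^3)$, together with their derivatives. The electron number is fixed by continuity. This proves (b), and the first part of (c) follows by summation.

Finally, $u^M$ is the trace of the product of the spin projectors along $M$. Expand it about the A-type configuration that agrees with $S$ at one site of $M$. The linear term vanishes by invariance under rotations about that spin. All angles of deviation on $M$ are at most $\pi(|M|\sum_{b\in M}d_b)^{1/2}$, so the remainder is at most $C|M|^3\sum_{b\in M}d_b$. Summing over $M$ completes (c). ∎

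We next evaluate $W$ for A-type spins. Define

$$R_0=\sqrt{\Delta^2+3\delta^2},\quad R_1=\sqrt{(\Delta+\kappa)^2+3(\delta+\kappa)^2},\quad R_2=\sqrt{(\Delta+2\kappa)^2+3\delta^2},$$

$$w(\theta,m)=\langle\phi|V_i|\phi\rangle+\sum_\alpha m_\alpha(2J-\kappa p^\alpha).$$

For $m^A=(2,2,0)$, Eq. (2) gives $w(\theta,m^A)=w_2+g(\theta)$, where

$$w_2=\frac{\Delta-R_2}2-2\kappa+8J,\qquad g=R_2\sin^2\frac{\theta-\theta^*}2,\qquad \tan\theta^*=\pm\frac{\sqrt3\,\delta}{\Delta+2\kappa}.$$

The sign depends on the sublattice.

Let $B_0$ and $B_1$ count the in-plane bonds with both ends empty and both ends occupied, and let $B=B_0+B_1$. Counting bond ends gives $4\sum n_i-2N=B_1-B_0$. Put

$$\mu=w_2+4\nu,\qquad \lambda=\nu+2J,\qquad G_i=t^2|\rho_i|^2+n_ig(\theta_i).$$

On the bonds counted by $B_1$, put $\ell_{ij}=\kappa(p_i^\alpha+p_j^\alpha)-k_{ij}\ge0$. Then

$$\begin{aligned}W(X,A)&=\sum G_i+\sum\ell_b-4\lambda\sum n_i+4JN\\&=-2\nu N+\sum G_i+\sum(\ell_b-\lambda)+\lambda B_0 .\end{aligned}\tag{4}$$

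Let $X^*$ minimize $E(X,A)$ among admissible configurations that have a given checkerboard occupation and are constant on each in-plane sublattice. Call its energy $E^*$. The glide symmetry $(i_x,i_y)\to(i_y+1,i_x)$ gives the other checkerboard. For any admissible $X$, let $\zeta_i$ be the deviation of $(\theta_i,\rho_i)$ from the checkerboard that has occupation $n_i$ at site $i$, with angles taken in $[-\pi,\pi]$.

The next lemma bounds the higher-order terms by the number of defects instead of the volume, as in a Peierls argument [14].

**Lemma 3.** *Fix $\eta_0>0$, and obtain $\tilde G_i$ from $G_i$ by replacing $g$ with $\min(g,\eta_0\kappa)$. At strong coupling, for all admissible $X$ and all $S$,*

$$E-E^*\ge W+2\nu N-\sum\tilde G_i+\eta\kappa\sum|\zeta_i|^2-Ct^3(B+D).\tag{5}$$

*Proof.* Comparison with $\theta=\theta^*$, $\rho=0$ shows that $G_i^*\le Ct^3$ in $X^*$. This minimum is therefore interior, and $\tilde G=G$ near it. By translation invariance the derivative of $E$ at each single site vanishes there, so $\nabla_i\Phi^*=-\nabla G_i^*$.

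By Lemma 2(c), replacing $\Phi(X,S)$ with $\Phi(X,A)$ costs $Ct^3D$. Only in-plane walks remain. Those containing a bond counted by $B$ contribute $O(t^3B)$, both in $X$ and in either reference checkerboard. On any other walk, the occupations agree with one checkerboard, and we expand $f_M$ to first order about it.

Share each zeroth-order term equally among its sites. By the glide symmetry, a site's total share in the reference states depends only on $n_i$, as does $G_i^*$. Both are $O(t^3)$, and $|\sum n_i-N/2|\le B/4$. The first-order terms add up to $\sum\nabla_i\Phi^*\cdot\zeta_i+O(t^3B)$. Consequently

$$\Phi(X,A)+\sum\tilde G_i\ge E^*+2\nu N+\sum\big(\tilde G_i-G_i^*-\nabla G_i^*\cdot\zeta_i\big)-Ct^3\Big(B+\sum|\zeta_i|^2\Big).$$

Each term in the first sum on the right is at least $\eta\kappa|\zeta_i|^2$. For small $\zeta_i$ this follows from convexity. For other $\zeta_i$, $\tilde G_i$ is of order $\kappa$ and the subtracted terms are $O(t^3)$. Since $t^3/\kappa\to0$, Eq. (5) follows. ∎

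## III. Results and Discussions

Below, "insulating" means that the electronic gap at the ground-state $X$ and $S$ is at least $E_J/2$. This includes excitations that change the electron number.

### A. Nd$_{0.55}$Sr$_{0.45}$MnO$_3$ and the range $0\le x\le1/2$

At $x=0.45$ the electrons do not fit a checkerboard. A sufficient c-axis compression nevertheless fixes the spins, however the extra electrons are arranged.

**Theorem 1.** *Suppose that either (i) $\delta=0$ and $\Delta\ge10\kappa$, or (ii) $\Delta\ge23\kappa+14\delta$. Suppose also that*

$$\kappa\sin^2\frac{\theta_0}2<2J<\frac{\kappa'}2\sin^2\Big(\frac\pi3-\theta_0\Big),\qquad \theta_0=\arctan\frac{\sqrt3\,(3\kappa+2\delta)}{2\Delta-3\kappa}.\tag{6}$$

*At strong coupling, for each $x\in[0,1/2]$ there is an $N_e$ with $|N_e/N-(1-x)|\le1/(4L)$ at which every ground state is exactly A-type and insulating. At every other $N_e\in[N/2,N]$, each ground state has $D/N\le C/L^2$.*

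*Proof.* Put $\ell_0=3\kappa/2-3\kappa'/8$, the value of $\ell_b$ for two $x^2-y^2$ orbitals. Put $\lambda_1=\ell_0-3\kappa/20$, and take $\lambda_1\le\lambda\le2\kappa$. Fix any $S$, and let $X$ minimize $E(\cdot,S)$.

*Orbitals.* As a function of one angle $\theta_i$, $W$ has the form (2) with $v=(\pm\delta,\mp\delta,\Delta)+v'$ and $-2\kappa\le v'_\alpha\le\kappa$. With $y=|v'_x-v'_y|\le3\kappa$, its minimum lies at $|\theta|<\pi/2$ and obeys

$$|\tan\theta|\le\frac{\sqrt3\,(2\delta+y)}{2\Delta-6\kappa+y}\le\tan\theta_0 .$$

Lemma 2(c) then gives $|\theta_i|\le\theta_0+O(\sqrt t)$ on every occupied site.

Write $p_i^\alpha=3/4+\epsilon_i$ on an in-plane bond. Then

$$\ell_{ij}=\ell_0+(\kappa+\kappa'/2)(\epsilon_i+\epsilon_j)+2\kappa'\epsilon_i\epsilon_j .$$

In case (ii), $\tan\theta_0\le\sqrt3/14$. This gives $|\epsilon_i|<1/18$ and $|\ell_b-\ell_0|<\kappa/7$. In case (i), $\epsilon_i\le9/68+O(\sqrt t)$, and $\epsilon_i=0$ at $\theta^*$. In both cases,

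$$\ell_b\le\ell_0+\kappa/6\quad\text{if one end of } b \text{ has }\theta=\theta^*.\tag{7}$$

*Spins.* Every interlayer bond has $k_b\le\kappa\sin^2(\theta_0/2)+o(\kappa)$. An in-plane bond with one electron has $k_b>\kappa/2$. One with two electrons has

$$k_b=\frac{\kappa'}2\Big[1-\cos\Big(\theta_i\pm\frac\pi3\Big)\cos\Big(\theta_j\pm\frac\pi3\Big)\Big]\ge\frac{\kappa'}2\sin^2\Big(\frac\pi3-\theta_0\Big)-o(\kappa).$$

By Eq. (6), all bonds except those counted by $B_0$ strictly favor A-type order. For some $0<\eta_1<1/40$, therefore,

$$W(X,S)\ge W(X,A)+\eta_1\kappa D-(2J+\eta_1\kappa)B_0 .\tag{8}$$

*Empty pairs.* With the spins now A-type, fill an empty site that has $r\ge1$ empty in-plane neighbors. Give it $\rho=0$ and $\theta=\theta^*$, noting that $|\theta^*|\le\theta_0$. This lowers $B_0$ by $r$. By Eqs. (4) and (7), $W$ changes by at most

$$-4\lambda+(4-r)\Big(\ell_0+\frac\kappa6\Big)\le-r\Big(\ell_0-\frac{11\kappa}{10}\Big)\le-r\Big(2J+\frac\kappa{40}\Big).\tag{9}$$

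The last step uses $2J<3\kappa'/8$, which implies $\ell_0-2J>9\kappa/8$. Repeat the move until $B_0=0$. Each move changes $\Phi$ by only $O(t^3)$, so the total gain covers the last term of Eq. (8). We obtain

$$F(S)\ge F(A)+\eta\kappa D\qquad\text{for all }S.\tag{10}$$

*Range of densities.* At $\lambda=2\kappa$, the left side of Eq. (9) is negative even for $r=0$. The minimizers then have $N_e=N$.

At $\lambda=\lambda_1$ we show that they have $N_e=N/2$. We claim that

$$\sum(\ell_b-\ell_0)+{\sum}'g(\theta_i)\ge-\kappa B_1/7,\tag{11}$$

where the prime selects the ends of the bonds counted by $B_1$. In case (ii) this holds bond by bond.

In case (i), put $y=|\sin(\theta_i/2)|$, so that $g\ge12\kappa y^2$. Call $\max(3/4-p^\alpha,0)$ the deficit in direction $\alpha$. The two in-plane deficits add up to at most $y$: each alone is at most $y$, and if both are positive their sum is $y^2$. The function $\ell_b$ increases in each weight, with slope at most $5\kappa/4$ on $[0,3/4]^2$. A site on $r$ of these bonds therefore contributes at least

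$$12\kappa y^2-\tfrac54\kappa\min(r,2)\,y\ge-\tfrac{25}{384}\kappa r .$$

Since $\sum r=2B_1$ and $25/192<1/7$, Eq. (11) follows.

Taking $\eta_0=1/400$, Eqs. (4) and (11) give

$$W(X,A)+2\nu N-\sum\tilde G_i\ge\Big(\frac1{140}-\frac1{200}\Big)\kappa B_1+\lambda_1B_0 .$$

Lemma 3 now forces $B=0$, so $N_e=N/2$.

*Fixed electron number.* The minimum energy of one layer is concave and piecewise linear in $\lambda$. For any target $n\in[L^2/2,L^2]$, there is thus a $\lambda\in[\lambda_1,2\kappa]$ with layer minimizers that hold $n_-\le n\le n_+$ electrons. Stacking them gives exact minimizers whose electron numbers are spaced by at most $L^2/2$. At these numbers every ground state minimizes $E$. Equation (10) and Lemma 2 give the first statement.

Any other number can be reached with one hybrid layer. Order the sites row by row, and take the first $j$ distortions from one minimizer and the rest from the other. As $j$ varies, all intermediate electron numbers occur. The cut has $O(L)$ bonds, so by Lemma 2 the excess energies of this hybrid and its complement add up to at most $C\kappa L$. Both are nonnegative, so each is at most $C\kappa L$. Equation (10) then gives $D\le CL$. ∎

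For example, with $\kappa'=\kappa/2$, $\delta=0$ and $\Delta=10\kappa$, the window (6) contains $0.011\le J/\kappa\le0.058$. As $\Delta/\kappa$ grows it widens to $0<J<3\kappa'/16$.

Cui *et al.* noted that the ab-plane distortion at $x=0.45$ increases under pressure, which suggests an orbital state unlike that of the A-type $x=0.55$ compound. Case (ii) shows that this need not conflict with A-type order. A staggered field of any size is allowed if $\Delta$ is large enough, and it causes no canting.

### B. Nd$_{0.5}$Sr$_{0.5}$MnO$_3$

At half doping, the charge pattern and the phase boundaries can also be determined.

**Theorem 2.** *Let $N_e=N/2$ and $\Delta>\delta$, and suppose that*

$$2\kappa+R_0-R_2<8J<2\kappa+R_2-R_1 .\tag{12}$$

*At strong coupling, every ground state is exactly A-type and insulating. Each layer is one of the two checkerboards $X^*$, and all stackings are degenerate.*

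*If the first inequality is strictly reversed, a ferromagnetic state lies below every A-type state. If the second is strictly reversed, a state of ferromagnetic chains does. For $\delta=0$, the chains may be taken to be CE-type.*

*Proof.* On a bond with two electrons, $k_{ij}\le\kappa(p_i^\alpha+p_j^\alpha)/2$. Give such a bond the weight $|u_b|^2/2$, and give a bond with one electron the weight $|u_b|^2$. At each occupied site, let $m_\alpha\in[0,2]$ be the sum of the two weights along $\alpha$. Then

$$W\ge\sum t^2|\rho_i|^2+\sum n_i\,[w(\theta_i,m_i)-\mu]+2J\sum_{\text{both ends empty}}|u_b|^2.\tag{13}$$

The function $w$ is affine in $m$, so we examine the vertices of the cube $[0,2]^3$. The minimum of Eq. (2) over $\theta$ is $\frac12\sum v_\alpha-\frac12[\frac32\sum(v_\alpha-\bar v)^2]^{1/2}$, where $\bar v$ is the mean. For a given number of directions with $m_\alpha=2$, it is therefore best to choose those with the lowest crystal-field coefficients. For two directions this selects $m^A$ uniquely, because $\Delta>\delta$, and the energy is $w_2$. For zero, one and three directions the energies are

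$$w_0=\frac{\Delta-R_0}2,\qquad w_1=\frac{\Delta-R_1}2-\kappa+4J,\qquad w_3=\frac{\Delta-R_0}2-3\kappa+12J .$$

Equation (12) states that $w_2<w_3$ and $w_2<w_1$. Also $R_0^2+R_2^2\le2R_1^2$, so $R_0+R_2\le2R_1$ and $w_1-w_0\le w_2-w_1<0$. Thus $(\theta^*,m^A)$ is the unique minimizer of $w$. Now write

$$w=w_2+g(\theta)+\sum_{\alpha=x,y}(2-m_\alpha)(\kappa p^\alpha-2J)+m_z(2J-\kappa p^z).$$

By uniqueness, the coefficients of $2-m_x$, $2-m_y$ and $m_z$ are positive at $\theta^*$, and hence near it. Away from $\theta^*$, compactness bounds $(w-w_2)/\kappa$ away from zero. So for some $\eta_0>0$,

$$w\ge w_2+\min(g,\eta_0\kappa)+\eta_0\kappa\,|m-m^A|_1 .$$

The sum of $|m_i-m^A|_1$ over occupied sites equals $B_1$ plus the sum of $d_b$ over all bonds that touch an electron. Choose $\nu=\eta_0\kappa/2$, and use

$$(w_2-\mu)\sum n_i=-2\nu N-\nu B_1+\nu B_0 .$$

For bonds with two empty ends, $d_b$ is controlled by $\nu B_0$ in the planes and by the last term of Eq. (13) between them. Hence

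$$W+2\nu N-\sum\tilde G_i\ge\eta\kappa(B+D).$$

Lemma 3 gives $E-E^*\ge\eta\kappa(B+D+\sum|\zeta_i|^2)$, with a smaller $\eta$. The minimizers over all electron numbers are therefore exactly the stated configurations. They have $N_e=N/2$, so they are also the ground states at that number.

For the converse, set $\lambda=0$ in Eq. (4). This gives $F(A)\ge4JN-Ct^3N$. With the $\mu$ term omitted, every A-type state at $N_e=N/2$ thus has energy at least $Nw_2/2-Ct^3N$.

Parallel spins with rock-salt charge order have energy $Nw_3/2+O(t^3N)$. Now take stacked checkerboards on the sublattice with even $i_x+i_y$, and ferromagnetic chains along $y$ that are antiparallel to their neighbors. This state has energy $Nw_1/2+O(t^3N)$. For $\delta=0$, so does the CE state, in which each electron has $m=(2,0,0)$ or $(0,2,0)$. ∎

The derivatives $\partial_\Delta R_k$ and $\partial_\delta R_k/\sqrt3$ are the cosine and sine of one angle, and this angle is smallest for $k=2$. The window (12) therefore widens as $\Delta$ increases or $\delta$ decreases. This confirms, within the model, the suggestion of Ref. [2] that larger c-axis and smaller ab-plane distortions favor A-type order. For large $\Delta$ the window tends to $0<J<3\kappa/8$.

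For $\delta=0$ and $\kappa/4<J<3\kappa/8$, the CE state lies below every A-type state at zero field. The A-type insulator becomes the ground state above

$$\Delta_c=\frac{2(4J-\kappa)(3\kappa-4J)}{3\kappa-8J}.\tag{14}$$

For $J=0.3\kappa$ this is $\Delta_c=1.2\kappa$. The required field is of order $t^2/E_p$, far below the Jahn-Teller energy. Above it, the in-plane $(\frac12,\frac12)$ charge modulation survives while the $(\frac14,\frac14)$ orbital modulation of the CE state is absent. Diffraction could use this to distinguish the state from the A-type metal at $x=0.55$.

The values of $J$ in Eq. (14) lie above the window of Theorem 1. The two compositions still become magnetically similar at these values.

**Theorem 3.** *Let $0<J<3\kappa/8$ and $\Delta\ge23\kappa+14\delta$. At strong coupling, every ground state with $N_e=(1-x)N$ and $0\le x\le1/2$ obeys*

$$D/N\le2(1-2x)+C(\kappa/\Delta+L^{-2}),$$

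*where $C$ does not depend on $\Delta$.*

*Proof.* The orbital bound in the proof of Theorem 1 did not involve $J$ or $\mu$. In a lower bound on $F(S)$ we may therefore set all $\theta_i=0$, with an error $O(\kappa^2N/\Delta)$. For small $t$, this error also covers $\Phi$.

Put $a=3\kappa/4-2J$, $a'=\max(0,3\kappa'/8-2J)$, $\gamma=\min(2J,a/2)$ and $K=4\sum n_i-2N$. In-plane bonds with zero, one and two electrons contribute at least $0$, $-a+ad_b$ and $-a'$ respectively. Interlayer bonds contribute $2Jd_b$. Since $B_1=K+B_0$ and $a'<a$, the total is at least

$$-2aN+(a-a')K+\gamma(D-K).$$

Choosing $\mu=4(a-a'-\gamma)$ removes the dependence on $K$. It gives $F(S)\ge-2aN-\mu N/2+\gamma D$, up to the stated error.

For a trial state, use $x^2-y^2$ orbitals and put the empty sites in c-axis columns on one in-plane sublattice. One incomplete column costs $O(\kappa L)$. If $a'>0$, take A-type spins. Otherwise take Néel spins and reverse those on empty sites. Up to the same errors, the energy is $-2aN-\mu N/2+\gamma K$, now with $K=2N(1-2x)$. Comparing the two bounds proves the theorem. ∎

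At $x=0.45$ and large $\Delta$, the mean of $d_b$ is thus at most $1/15$ plus a small error. It is $1/3$ in both the ferromagnetic and CE states.

The same calculation shows that the limit $3\kappa'/16$ in Theorem 1 cannot be raised. For $J>3\kappa'/16$ and A-type spins, the bond sum is at least $-2aN+(a+2J-3\kappa'/8)K$. Choose $\mu$ to cancel $K$ as before. The trial state is then lower by $(2J-3\kappa'/8)\,2N(1-2x)$, which exceeds the errors at fixed $x<1/2$ when $\Delta/\kappa$ and $L$ are large.

These results concern zero temperature, classical core spins and independent classical octahedra. We have not estimated $t_0$ or the conversion from pressure to $\Delta$. The real compounds lie at intermediate coupling, and the ambient metallic state at $x=0.45$ is outside the regime treated here. The theorems establish the proposed state in the model and do not replace a magnetic measurement on the samples.

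## IV. Summary

In the strongly coupled two-orbital model, and for an explicit range of superexchange, a sufficient c-axis crystal field produces an A-type insulating ground state throughout $0\le x\le1/2$. The proof covers all spin textures and lattice distortions and treats the on-site repulsion exactly. At half doping, the asymptotic phase boundaries are given by Eq. (12), and the field needed to overcome CE order by Eq. (14). This gives a rigorous microscopic basis for the common high-pressure state proposed for Nd$_{0.55}$Sr$_{0.45}$MnO$_3$ and Nd$_{0.5}$Sr$_{0.5}$MnO$_3$.

## References

1. H. Kawano *et al.*, Phys. Rev. Lett. **78**, 4253 (1997).
2. C. Cui, T. A. Tyson, Z. Chen, and Z. Zhong, Phys. Rev. B **68**, 214417 (2003); arXiv:cond-mat/0304450.
3. R. C. Yu *et al.*, J. Appl. Phys. **97**, 083910 (2005).
4. M. Baldini *et al.*, Phys. Rev. B **86**, 094407 (2012).
5. I. Dhiman, T. Strässle, L. Keller, B. Padmanabhan, and A. Das, arXiv:1003.2024.
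6. Z. Fang, I. V. Solovyev, and K. Terakura, Phys. Rev. Lett. **84**, 3169 (2000).
7. J. H. Lee, B. H. Kim, and B. Kim, arXiv:2605.27979.
8. A. Baena, L. Brey, and M. J. Calderón, arXiv:1009.4548.
9. S. Yunoki, T. Hotta, and E. Dagotto, Phys. Rev. Lett. **84**, 3714 (2000).
10. O. Cépas, H. R. Krishnamurthy, and T. V. Ramakrishnan, Phys. Rev. B **73**, 035218 (2006); arXiv:cond-mat/0601469.
11. T. V. Ramakrishnan, H. R. Krishnamurthy, S. R. Hassan, and G. V. Pai, Phys. Rev. Lett. **92**, 157203 (2004).
12. P.-G. de Gennes, Phys. Rev. **118**, 141 (1960).
13. J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004); S. Bravyi, D. DiVincenzo, and D. Loss, arXiv:0707.1894.
14. For related uses of this strategy, see N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).
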